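\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\adjacent}{\textsf{adjacent}}
\newcommand{\degree}{\textsf{degree}}
\newcommand{\neighbor}{\textsf{neighborhood}}
\newcommand{\spath}{\textsf{spath}}

\title{A Short Proof of the Space Lower Bound for Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the number of bits needed to encode an unlabeled \emph{interval graph} with $n$ vertices. Acan, Chakraborty, Jo and Satti proved a lower bound of $n\log_2 n-2n\log_2\log_2 n-O(n)$ bits, and used it to show that their data structure for these graphs is succinct. We give a simpler proof, which also yields the stronger bound $n\log_2 n-8n$ for every $n\ge1$. It consists of one recurrence and a one-line induction. A bound of the form $n\log_2 n-O(n)$ was obtained earlier by Bukh and Jeffs from the asymptotic enumeration of interval orders; our argument needs no enumeration result. We also include a short derivation of the matching data structure.
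\end{abstract}

\section{Introduction}
Given finitely many closed intervals on the real line, take a vertex for each interval and join two vertices when their intervals meet. The graphs that arise in this way are the \emph{interval graphs}, and the family of intervals is a \emph{realization} of the graph; see~\cite{Golumbic} for their theory and applications. Let $\I_n$ be the number of interval graphs with $n$ vertices, counted up to isomorphism. Any encoding of these graphs needs $\log\I_n$ bits in the worst case,\footnote{All logarithms are binary.} and a data structure is \emph{succinct} if it occupies $(1+o(1))\log\I_n$ bits. A proof of succinctness therefore requires a lower bound on $\I_n$. Acan, Chakraborty, Jo and Satti~\cite[Theorem~1]{ACJS} proved that
\begin{equation}\label{eq:old}
\log\I_n\ \ge\ n\log n-2n\log\log n-O(n),
\end{equation}
which settles the leading term. The purpose of this paper is to give a simpler proof of this theorem.

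\subsection{Related Work}
\noindent{\bf Counting interval graphs.}
Hanlon~\cite{Hanlon} described the generating function of $\I_n$ by a system of equations. Yang and Pippenger~\cite{YP} proved $\I_{3k}\ge k!/3^{3k}$. They place $k$ disjoint intervals on the left and $k$ on the right, and encode a permutation by $k$ further intervals that run from one group to the other. A three-coloring tells the groups apart, and a long interval is identified by its numbers of neighbors on the two sides. The proof of~\eqref{eq:old} in~\cite{ACJS}, which first appeared in~\cite{Acan}, shrinks the two side groups to about $n/\log n$ intervals each and lets the long intervals form an arbitrary set of the right size.

Earlier, Gavoille and Paul~\cite{GP} had shown, in their work on distance labels, that the logarithm of the number of labeled interval graphs is $2n\log n-O(n\log\log n)$. The sharpest estimate we know is that of Bukh and Jeffs~\cite{BJ}:
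\[
\log\I_n=n\log n-n\log(e\pi^2/6)+O(\log n).
\]
They encode an interval order in an interval graph with two more vertices, show how to decode it step by step, and then apply the asymptotic enumeration of interval orders of Brightwell and Keller~\cite{BK}.

\medskip
\noindent{\bf Succinct data structures.}
The structure of~\cite[Theorem~2]{ACJS} takes $n\log n+O(n)$ bits and answers navigational queries in optimal time. He et al.~\cite{HMNWW} added distance queries. Chakraborty et al.~\cite{CEJL} studied trade-offs between space and query time for realizations whose left endpoints are $1,\dots,n$.

\subsection{Our Results and Paper Organization}
After the preliminaries in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:count} that $\log\I_n\ge n\log n-8n$. This implies~\eqref{eq:old}. Table~\ref{tab} compares the proof with its closest predecessors.

We keep the layout of Yang and Pippenger, with two side groups and long intervals between them, and we count labeled graphs as in~\cite{GP,BJ}. The new observation is that \emph{the side groups need not consist of disjoint intervals: they can be arbitrary interval graphs}. The vertices spent on them are then no longer wasted, so there is no need to keep the groups small, and the construction becomes a recurrence. The proof uses no coloring, no estimate of a binomial coefficient and no asymptotic calculation. Our contribution is this argument; the bound itself is less precise than that of~\cite{BJ}.

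\begin{table}[ht]
\centering
\caption{Lower bounds on $\log\I_n$ and the ingredients of their proofs.}
\label{tab}
\smallskip
\begin{tabular}{|l|l|c|}
\hline
Lower bound & Ingredients & Ref.\\ \hline
$\frac13 n\log n-O(n)$ & colored graphs, permutations & \cite{YP}\\
$n\log n-2n\log\log n-O(n)$ & colored graphs, binomial estimate, tuned group size & \cite{Acan,ACJS}\\
$n\log n-n\log(e\pi^2/6)-O(\log n)$ & iterative decoding, asymptotics of interval orders & \cite{BJ}\\
$n\log n-8n$ & one recurrence & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\end{table}

To have both sides of the succinctness statement in one place, Section~\ref{sec:ds} rederives the matching data structure. That section follows the design of~\cite{ACJS} in the coordinates of~\cite{CEJL}, and the lower bound does not depend on it. The queries are the following.
\begin{itemize}
\item $\adjacent(u,v)$: decide whether $uv$ is an edge.
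\item $\degree(v)$: count the neighbors of $v$.
\item $\neighbor(v)$: list the neighbors of $v$.
\item $\spath(u,v)$: list a shortest path from $u$ to $v$, if there is a path.
\end{itemize}
Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}\label{sec:prelim}
\noindent{\bf Graph terminology.}
Every interval graph has a realization whose endpoints are all distinct. Indeed, disjoint closed intervals are a positive distance apart, so we may lengthen the intervals by small generic amounts without changing the graph. We write $\Lab_n$ for the number of interval graphs on the vertex set $\{1,\dots,n\}$, with $\Lab_0=1$. The set consisting of a vertex $v$ and its neighbors is denoted by $N[v]$.

\medskip
\noindent{\bf Select and range maximum queries.}
The next two standard results are used only in Section~\ref{sec:ds}. The model is the word RAM with words of $\Theta(\log n)$ bits.

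\begin{lemma}[\cite{Clark}]\label{lem:select}
A binary string of length $n$ can be stored in $n+o(n)$ bits so that, given $i$, the position of its $i$-th one is found in $O(1)$ time.
\end{lemma}

\begin{lemma}[\cite{BDR,FH}]\label{lem:rmq}
Suppose that each entry of a sequence of $n$ numbers can be read in $O(1)$ time, and let $1\le c\le n$. With $O(n/c)$ additional bits, a position of the maximum in any given range can be found in $O(c)$ time.
\end{lemma}

\section{Counting unlabeled interval graphs}\label{sec:count}

\begin{theorem}\label{thm:main}
For every $n\ge1$ we have $\log\I_n\ge n\log n-8n$.
\end{theorem}

\begin{proof}
We first show that, for $0\le 2k\le n$,
\begin{equation}\label{eq:rec}
\Lab_n\ \ge\ \Lab_k^{\,2}\,(k+1)^{2(n-2k)}.
\end{equation}
Choose any interval graphs $A$ on $\{1,\dots,k\}$ and $B$ on $\{k+1,\dots,2k\}$. Realize them with distinct endpoints, $A$ to the left of $0$ and $B$ to the right. If we stretch the interval $[0,0]$ leftwards, it meets the intervals of $A$ one at a time, and if we stretch it rightwards, it meets those of $B$ one at a time. So for each vertex $v\in\{2k+1,\dots,n\}$ we may choose any pair $(a_v,b_v)\in\{0,\dots,k\}^2$ and give $v$ an interval that meets exactly $a_v$ intervals of $A$ and $b_v$ intervals of $B$. The resulting labeled graph determines all our choices: $A$ and $B$ are induced subgraphs, and $a_v$ and $b_v$ are the numbers of neighbors of $v$ in them. This proves~\eqref{eq:rec}.

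It follows by induction that $\Lab_n\ge\bigl(\frac{n+1}{16}\bigr)^{2n}$. This holds for $n=0$. For $n\ge1$, take $k=\lfloor n/4\rfloor$, so that $4k\le n$ and $k+1\ge\frac{n+1}{4}$. Then
\[
\Lab_n\ \ge\ \Bigl(\frac{k+1}{16}\Bigr)^{4k}(k+1)^{2n-4k}
\ =\ \frac{(k+1)^{2n}}{16^{4k}}
\ \ge\ \frac{1}{16^{n}}\Bigl(\frac{n+1}{4}\Bigr)^{2n}
\ =\ \Bigl(\frac{n+1}{16}\Bigr)^{2n}.
\]
A graph has at most $n!\le n^n$ labelings, so $\I_n\ge\Lab_n/n^n\ge(n/256)^n$.
\end{proof}

\begin{remark}
The recurrence explains the term $2n\log\log n$ in~\eqref{eq:old}. Fixing $A$ and $B$ to be edgeless, as the earlier constructions do, amounts to dropping the factor $\Lab_k^{\,2}$ from~\eqref{eq:rec}. One must then keep $k$ small, and $k=\lfloor n/\log n\rfloor$ gives, for $n\ge4$,
\[
\log\I_n\ \ge\ 2(n-2k)\log(k+1)-n\log n\ \ge\ n\log n-2n\log\log n-4n.
\]
Thus~\eqref{eq:old} follows from~\eqref{eq:rec} even without the induction.
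\end{remark}

\begin{remark}
Yang and Pippenger~\cite{YP} asked whether $\log\I_n=Cn\log n+O(n)$ for some constant $C$, and whether $\sum_n\I_nx^n/n!$ is an entire function. Both questions are settled by the estimate of~\cite{BJ}. Theorem~\ref{thm:main} and the bound $\I_n\le n!$ of Section~\ref{sec:rep} answer them by elementary means: $C=1$, and the radius of convergence lies between $1$ and $256$.
\end{remark}

\begin{remark}
Interval graphs are circular-arc graphs, so encoding the latter also requires $n\log n-8n$ bits.
\end{remark}

\section{Succinct representation of interval graphs}\label{sec:ds}

\subsection{The Representation}\label{sec:rep}
Take a realization of an $n$-vertex interval graph $G$ with distinct endpoints, and name the vertices $1,\dots,n$ in the order of their left endpoints. Let $f(v)$ be the last vertex whose interval starts before the interval of $v$ ends. Then $v\le f(v)\le n$, and vertices $u<v$ are adjacent exactly when $v\le f(u)$. Equivalently,
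\begin{equation}\label{eq:nbr}
N[v]=\{u:\ u\le f(v)\ \text{ and }\ f(u)\ge v\}.
\end{equation}
The intervals $[v,f(v)]$ form the universal interval representation of~\cite{CEJL}. Since $f$ determines $G$ and there are $n!$ possibilities for $f$, we have $\I_n\le n!$.

Fix $\epsilon>0$ and let $c$ be a large integer constant. We store three items.
\begin{enumerate}
\item The values $f(v)-1$, in groups of $c$. Each group is written as one base-$n$ number in $\lceil c\log n\rceil$ bits. This takes $n\log n+n/c+O(\log n)$ bits, and any $f(v)$ can be read in $O(1)$ time.
\item The index of Lemma~\ref{lem:rmq} for $f$, which takes $O(n/c)$ bits.
\item The numbers $e(v)=|\{u:f(u)<v\}|$. The sequence $v+e(v)$ is strictly increasing and bounded by $2n$, so we mark its values in a binary string of length $2n$. By Lemma~\ref{lem:select}, this takes $2n+o(n)$ bits and yields any $e(v)$ in $O(1)$ time.
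\end{enumerate}
For $c$ large enough, the total is at most $n\log n+(2+\epsilon)n+o(n)$ bits.

\subsection{Answering the Queries}
\noindent{\bf $\adjacent(u,v)$ query.}
For $u<v$, test whether $v\le f(u)$.

\medskip
\noindent{\bf $\degree(v)$ query.}
Each $u$ with $f(u)<v$ satisfies $u\le f(v)$. By~\eqref{eq:nbr}, the degree is therefore $f(v)-e(v)-1$.

\medskip
\noindent{\bf $\neighbor(v)$ query.}
Start with the range $[1,f(v)]$. Given a nonempty range, find a position $u$ in it that maximizes $f$. If $f(u)<v$, discard the range. Otherwise report $u$, unless $u=v$, and recurse on the parts to the left and right of $u$. By~\eqref{eq:nbr}, this lists the neighbors of $v$ and examines at most $2|N[v]|+1$ ranges.

\medskip
\noindent{\bf $\spath(u,v)$ query.}
We use the greedy rule of Chen et al.~\cite{CLSS}. Assume $u<v$ and put $u_0=u$. As long as $f(u_i)<v$, let $u_{i+1}$ maximize $f$ on $[1,f(u_i)]$. This range contains $u_i$, so $f(u_{i+1})\ge f(u_i)$. If equality holds, the range contains $u$ and all neighbors of its members, but not $v$, and we report that there is no path. Otherwise $u_{i+1}$ is adjacent to $u_i$ by~\eqref{eq:nbr}. When we reach an index $t$ with $f(u_t)\ge v$, we have $u_t<v$, so $u_0,\dots,u_t,v$ is a path.

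To see that this path is shortest, note that every vertex $w$ within distance $i$ of $u$ satisfies $f(w)\le f(u_i)$. This is clear for $i=0$. If it holds for $i$, then by~\eqref{eq:nbr} every vertex within distance $i+1$ lies in $[1,f(u_i)]$, so it holds for $i+1$. A neighbor $w$ of $v$ has $f(w)\ge v$, whereas $f(u_i)<v$ for $i<t$. Hence $w$ is at distance at least $t$ from $u$, and $v$ is at distance at least $t+1$.

\medskip
We have recovered the following result.

\begin{theorem}[{\cite[Theorem~2]{ACJS}}]\label{thm:ds}
For every fixed $\epsilon>0$, an interval graph with $n$ vertices can be stored in $n\log n+(2+\epsilon)n+o(n)$ bits so that $\adjacent$ and $\degree$ take $O(1)$ time, while $\neighbor$ and $\spath$ take time proportional to the size of their output.
\end{theorem}

\section{Conclusion and Final Remarks}\label{sec:concl}
Allowing arbitrary interval graphs on the two sides of the Yang--Pippenger construction turns it into a recurrence, and the recurrence gives $\log\I_n\ge n\log n-8n$. In particular, the structure of Theorem~\ref{thm:ds} is within $O(n)$ bits of optimal. We have not tried to optimize the constant $8$. It would be interesting to find an equally short argument for the true constant $\log(e\pi^2/6)\approx2.16$.

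\begin{thebibliography}{99}
\bibitem{Acan} H.~Acan. Counting unlabeled interval graphs. arXiv:1810.02040, 2018.

\bibitem{ACJS} H.~Acan, S.~Chakraborty, S.~Jo, and S.~R. Satti. Succinct encodings for families of interval graphs. \emph{Algorithmica}, 83(3):776--794, 2021. Theorem numbers refer to arXiv:1902.09228.

\bibitem{BK} G.~Brightwell and M.~T. Keller. Asymptotic enumeration of labelled interval orders. arXiv:1111.6766, 2011.

\bibitem{BDR} G.~S. Brodal, P.~Davoodi, and S.~S. Rao. On space efficient two dimensional range minimum data structures. \emph{Algorithmica}, 63(4):815--830, 2012.

\bibitem{BJ} B.~Bukh and R.~A. Jeffs. Enumeration of interval graphs and $d$-representable complexes. arXiv:2203.12063, 2022.

\bibitem{CEJL} S.~Chakraborty, C.~Engels, S.~Jo, and M.~Liu. Cell-probe lower bound for accessible interval graphs. arXiv:2311.02839, 2023.

\bibitem{CLSS} D.~Z. Chen, D.~T. Lee, R.~Sridhar, and C.~N. Sekharan. Solving the all-pair shortest path query problem on interval and circular-arc graphs. \emph{Networks}, 31(4):249--258, 1998.

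\bibitem{Clark} D.~R. Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.

\bibitem{FH} J.~Fischer and V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays. \emph{SIAM J. Comput.}, 40(2):465--492, 2011.

\bibitem{GP} C.~Gavoille and C.~Paul. Optimal distance labeling for interval graphs and related graph families. \emph{SIAM J. Discrete Math.}, 22(3):1239--1258, 2008.

\bibitem{Golumbic} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press, 1980.

\bibitem{Hanlon} P.~Hanlon. Counting interval graphs. \emph{Trans. Amer. Math. Soc.}, 272(2):383--426, 1982.

\bibitem{HMNWW} M.~He, J.~I. Munro, Y.~Nekrich, S.~Wild, and K.~Wu. Distance oracles for interval graphs via breadth-first rank/select in succinct trees. arXiv:2005.07644, 2020.

\bibitem{YP} J.~C. Yang and N.~Pippenger. On the enumeration of interval graphs. \emph{Proc. Amer. Math. Soc. Ser. B}, 4:1--3, 2017.
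\end{thebibliography}

\end{document}
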